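\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rk}[subsection]{Remark}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[The Milnor monodromy of reflection arrangements]
{An elementary computation of the Milnor monodromy of the complex reflection arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The monodromy on the first cohomology of the Milnor fiber of an irreducible complex reflection arrangement is known by work of M\u acinic--Papadima--Popescu, Dimca and Dimca--Sticlaru. We give a short proof of the complete result, the group $G_{31}$ included, by studying the fixed points of affine actions of the fundamental group on $\C$. It needs no Hodge theory, no resolution of singularities and no computer calculation.
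\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a central arrangement of $d$ hyperplanes in $\C^n$, with reduced equation $f=0$ and complement $M$. Multiplication by $\exp(2\pi i/d)$ preserves the Milnor fiber $F:f=1$ and induces the monodromy operator $h^1$ on $H^1(F,\C)$. This operator has finite order, so it is determined up to conjugacy by
$$\Delta(t)=\det (t\cdot Id-h^1).$$
We are concerned with the arrangement $\A(G)$ of the reflecting hyperplanes of an irreducible complex reflection group $G$. In rank $2$ the singularity of $f$ is isolated, and it is classical that $\Delta(t)=(t-1)(t^d-1)^{d-2}$. In rank $\geq 3$ the Shephard--Todd classification leaves the exceptional groups $G_{23},\dots,G_{37}$ and two infinite families, the monomial and the full monomial arrangements
$$\A(m,m,n): \prod_{1\leq i<j\leq n}(x_i^m-x_j^m)=0,$$
$$\A(m,1,n): x_1\cdots x_n\prod_{1\leq i<j\leq n}(x_i^m-x_j^m)=0.$$

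For these arrangements, A. M\u acinic, S. Papadima and R. Popescu \cite{MPP} found the multiplicities of the eigenvalues of prime order, and bounded those of prime power order. A. Dimca \cite{D} completed the computation for $G\ne G_{31}$, using the Hodge filtration on hypersurface complements. The group $G_{31}$ was settled with the help of a computer by Dimca and G. Sticlaru \cite{DS}. The outcome is the following, see \cite[Theorems 1.4--1.7]{D}.

\begin{thm}\label{thm1}
For $\A(m,m,3)$ with $m\geq 2$, one has
$$\Delta(t)=(t-1)^{3m-1}(t^2+t+1)^{b},$$
where $b=2$ if $3$ divides $m$, and $b=1$ otherwise.
\end{thm}

\begin{thm}\label{thm2}
For $\A(m,m,4)$ with $m\geq 1$, one has
$$\Delta(t)=(t-1)^{6m-1}(t^2+t+1).$$
For $\A(m,m,n)$ with $m \geq 1$ and $n\geq 5$, one has $h^1=Id$.
\end{thm}

\begin{thm}\label{thm3}
For $\A(m,1,n)$ with $m\geq 2$ and $n\geq 3$, one has $h^1=Id$, unless $n=3$ and $m\equiv 1 \bmod 3$. In that case
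$$\Delta(t)=(t-1)^{3m+2}(t^2+t+1).$$
\end{thm}

\begin{thm}\label{thm4}
For $\A(G_j)$ with $23\leq j\leq 37$, one has $h^1=Id$, unless $j=25$. In that case
$$\Delta(t)=(t-1)^9(t^4-1)^2.$$
\end{thm}

Other ways of excluding eigenvalues have been found since. P. Bailet, Dimca and M. Yoshinaga \cite{BDY} treated $\A(m,m,3)$ and $\A(G_{31})$ with perverse sheaves, again using a computer for $G_{31}$. B. Xie \cite{X} strengthened their criterion by means of logarithmic de Rham complexes, and M. Saito \cite{Sa} obtained vanishing criteria from the twisted cohomology of the fibers of a projection. Recently Xie, C. Yu and Z. Zheng \cite{XYZ} showed that no essential line arrangement has an eigenvalue of order $\geq 6$. They apply the Hodge index theorem on a smooth compactification of $F$, and then Hirzebruch's inequality, which for a given arrangement can be replaced by a count. Combined with \cite{MPP} and the known case of $G_{25}$, this seems to be the quickest existing route to the four theorems.

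In this note we prove the four theorems without using any of these results. We assume only textbook topology and algebra and, for the exceptional groups, some entries of the tables of flats in \cite[Appendix C]{OT}. The earlier proofs rely on the same tables. The vanishing criterion for projective hypersurfaces which is the tool of \cite{D} is neither needed nor reproved here.

\section{An outline of the method}

A root of unity $\lambda\ne1$ is an eigenvalue of $h^1$ exactly when $\pi_1(M)$ has an affine action on $\C$, with no common fixed point, in which every meridian acts as a rotation with multiplier $\lambda$. Such a rotation has a single fixed point. We use this fact first for the local fundamental groups, which have a center, and then for $\pi_1(M)$, in which the fiber of a linear projection gives a normal subgroup. The result is Theorem \ref{thmvan}. It excludes every $\lambda$ with $\lambda^3\ne 1$ for the two infinite families and for $G_{31}$, and so it takes the place of both \cite{D} and \cite{DS}. This is where the simplification lies.

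The eigenvalues which remain have prime power order, and we treat them by reducing the actions modulo $1-\lambda$. This part follows the ideas of \cite{MPP} and of the papers quoted in Remark \ref{rkmod}. We prove all that we need from it.

\section{The problem in terms of affine actions}

From now on $\A$ is any central arrangement of rank $\geq 3$, and $\Pi=\pi_1(M)$. A \emph{meridian} $\gamma_H$ of $H\in\A$ is a small positive loop around $H$, joined to the base point by some path. The classes $[\gamma_H]$ form a basis of $H_1(M,\Z)$.

Let $\lambda$ be a root of unity, let $e(\lambda)$ be its multiplicity as a root of $\Delta$, and let $\rho:\Pi\to\C^*$ be the character sending every meridian to $\lambda$. The Milnor fibration $f:M\to\C^*$ has connected fiber $F$, and its Wang sequence with coefficients in $\C_\rho$ reads
$$\C\xrightarrow{1-\lambda}\C\to H^1(M,\C_\rho)\to H^1(F,\C)\xrightarrow{h^1-\lambda}H^1(F,\C).$$
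Other conventions replace $\lambda$ by $\overline\lambda$, which is harmless because $\Delta$ has real coefficients. We obtain the well known formulas, see \cite{CS},
\begin{equation}\label{wang}
e(1)=d-1,\qquad e(\lambda)=\dim H^1(\Pi,\C_\rho)\ \text{ for }\lambda\ne1.
\end{equation}

\emph{In the rest of the paper $\lambda\ne 1$.} A \emph{cocycle} is a map $c:\Pi\to\C$ with $c(\gamma\delta)=c(\gamma)+\rho(\gamma)c(\delta)$. This identity says that
$$\gamma\cdot u=\rho(\gamma)u+c(\gamma)$$
is an action of $\Pi$ on $\C$, a point of view familiar from knot theory \cite{dR}. The action fixes a point $u$ if and only if $c$ is the coboundary $(1-\rho)u$. Hence the space of cocycles has dimension $e(\lambda)+1$, and $e(\lambda)=0$ if and only if each of these actions has a fixed point. Note that an element $\gamma$ with $\rho(\gamma)\ne 1$ has exactly one fixed point.

\begin{lem}\label{lemfix}
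Fix a cocycle. Let $\Gamma$ be a subgroup of $\Pi$, and let $N$ be a normal subgroup of $\Gamma$ on which $\rho$ is not trivial. If $N$ has a fixed point, then so does $\Gamma$. In particular, $\Gamma$ has a fixed point if it has a central element $\gamma$ with $\rho(\gamma)\ne1$.
\end{lem}

\begin{proof}
The fixed set of $N$ has at most one point, and $\Gamma$ preserves it. For the last claim, take $N=\langle\gamma\rangle$.
\end{proof}

\section{On the local fundamental groups of an arrangement}

A \emph{flat} $X$ is an intersection of hyperplanes of $\A$. Let $\A_X$ be the set of hyperplanes of $\A$ containing $X$, let $M_X\subset \C^n$ be its complement, and call $d_X=|\A_X|$ the \emph{multiplicity} of $X$.

An open ball $B$ is \emph{adapted} to $X$ if its center lies on $X$ and it meets no hyperplane of $\A\setminus\A_X$. Then $B\cap M\subset M_X$ is a homotopy equivalence, by radial contraction. A path from $B\cap M$ to the base point gives a morphism $\pi_1(M_X)=\pi_1(B\cap M)\to\Pi$, whose image we call a \emph{local group} at $X$. We need two standard facts.

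First, all the local groups at $X$ are conjugate. Indeed, nested adapted balls give the same conjugacy class, and the set of possible centers is connected. If $Z\subseteq X$ is a flat, a ball adapted to $Z$ contains a ball adapted to $X$. Hence every local group at $X$ lies in a local group at $Z$.

Second, an orbit of the circle group, acting on $M_X$ by scalar multiplication, is central in $\pi_1(M_X)$. Hence every local group at $X$ has a central element $\tau_X$ with
\begin{equation}\label{tau}
[\tau_X]=\sum_{H\in\A_X}[\gamma_H],\qquad \rho(\tau_X)=\lambda^{d_X}.
\end{equation}

\begin{defn}\label{defgood}
A flat $X$ of codimension $2$ is \emph{good} for $\lambda$ if at least one of the following conditions holds, and \emph{bad} otherwise.
\begin{itemize}
\item[(a)] $\lambda^{d_Z}\ne1$ for some flat $Z\subseteq X$.
\item[(b)] $d_X=2$.
\item[(c)] $d_Z=d_X+1$ for some flat $Z\subset X$.
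\end{itemize}
\end{defn}

In (a) one may take for $Z$ the flat $X$ itself, or the intersection of all the hyperplanes. Therefore
\begin{equation}\label{bad}
X \text{ bad}\ \Longrightarrow\ d_X\geq3 \ \text{ and }\ \lambda^{d_X}=\lambda^d=1.
\end{equation}

\begin{lem}\label{lemloc}
Fix a cocycle $c$, and let $\Gamma$ be a local group at a flat $X$ of codimension $2$.
\begin{enumerate}
\item If $X$ is good, then $\Gamma$ has a fixed point.
\item If $\lambda^{d_X}=1$, then $c(\tau_X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lemfix}, it is enough to find a flat $Z\subseteq X$ whose local groups have a central element outside $\ker\rho$. In case (a), $\tau_Z$ is such an element. In case (b), $\pi_1(M_X)=\Z^2$, so we take $Z=X$ and a meridian. In case (c), $\A_Z=\A_X\cup\{K\}$ with $X\not\subset K$. In coordinates such that $X=\{x_1=x_2=0\}$ and $K=\{x_3=0\}$, the space $M_Z$ has the factor $\{x_3\ne0\}=\C^*$. So a meridian of $K$ is central in $\pi_1(M_Z)$.

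(2) The element $\tau_X$ acts as the translation by $c(\tau_X)$. It commutes with a meridian in $\Gamma$, so it preserves the fixed point of this meridian.
\end{proof}

\section{How to compute the monodromy eigenspaces}

\subsection{Eigenvalues of arbitrary order}

The main step is the following.

\begin{thm}\label{thmvan}
If some hyperplane $H\in\A$ contains at most one bad flat, then $e(\lambda)=0$.
\end{thm}

\begin{proof}
Let $X_0,\dots,X_r$ be the flats of codimension $2$ contained in $H$, numbered so that $X_1,\dots,X_r$ are good. Each hyperplane $K\ne H$ of $\A$ contains exactly one of them, and $r\geq1$ because the rank is at least $3$. Choose a vector $v\in X_0\setminus(X_1\cup\dots\cup X_r)$. The hyperplanes of $\A$ containing $v$ are exactly those of $\A_{X_0}$.

Call an affine line parallel to $v$ \emph{regular} if it misses the hyperplanes of $\A_{X_0}$ and meets the other hyperplanes in pairwise distinct points. The regular lines form the complement $\Omega$ of finitely many hyperplanes in $\C^n/\C v$. Over $\Omega$, the projection $M\to\C^n/\C v$ is a locally trivial fibration in punctured lines. Its total space is Zariski open in $M$, so its fundamental group maps onto $\Pi$. Hence, for a regular line $L$ through the base point, the image $N$ of $\pi_1(L\cap M)$ is normal in $\Pi$. Moreover $N$ contains a meridian. By Lemma \ref{lemfix}, it is enough to find a base point and a line $L$ such that $N$ has a fixed point for every cocycle.

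We take $L$ close to $H$. For a general $a\in H$, the line $a+\C v$ misses $X_0$ and meets $X_1,\dots,X_r$ in distinct points $a+y_iv$. Let $B_i$ be a ball adapted to $X_i$ with center $a+y_iv$. Choose $w\notin H$ and identify $(x,y)\in\C^2$ with $a+xw+yv$. In this plane $H$ is the line $x=0$, and the other hyperplanes of $\A_{X_0}$ do not meet the region where $|x|$ is small. For $i\geq1$, the hyperplanes $K\ne H$ of $\A_{X_i}$ are lines $y=y_i+s_Kx$. Their slopes $s_K$ are distinct, since $K$ is spanned by $X_i$ and $w+s_Kv$.

Choose small open discs $D_i$ centered at $y_i$, with disjoint closures, and put $S=\C\setminus\bigcup D_i$. If these discs and then $\epsilon>0$ are small enough, the line $L:x=\epsilon$ is regular, and
\begin{equation}\label{prod}
\{|x|\leq\epsilon\}\times \overline{D_i}\subset B_i,\qquad \{|x|=\epsilon\}\times S\subset M.
\end{equation}
Take a base point $(\epsilon,y_0)$ with $y_0\in S$, and let $\mu\in\Pi$ be the class of the circle $\{|x|=\epsilon\}\times\{y_0\}$. This is a meridian of $H$.

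All the punctures of $L$ lie in the discs $\{\epsilon\}\times D_i$. So $\pi_1(L\cap M)$ is generated by loops in the closures of these discs, joined to the base point by suitable paths $\sigma_1,\dots,\sigma_r$ in $\{\epsilon\}\times S$, one for each disc. Let $\Gamma_i$ be the local group at $X_i$ defined by $B_i$ and $\sigma_i$. Then
$$N\subset\langle\Gamma_1,\dots,\Gamma_r\rangle\qquad\text{and}\qquad \mu\in\Gamma_1\cap\dots\cap\Gamma_r.$$
The second claim holds because, by \eqref{prod}, the circle $\{|x|=\epsilon\}\times\{y\}$ can be slid along $\sigma_i$ into $B_i$ without leaving $M$. Each $\Gamma_i$ has a fixed point by Lemma \ref{lemloc}, and this point must be the unique fixed point of $\mu$. Hence $N$ fixes it too.
\end{proof}

\begin{rk}
For line arrangements the statement of Theorem \ref{thmvan} is known. The case of no bad point is due to A. Libgober \cite{L}. The case of one bad point is proved in \cite{Y} for real arrangements, in \cite{BDY} under an extra hypothesis, and in \cite[Theorem 1.5]{X} in general. Linear projections have been used in this subject since Zariski and van Kampen, and for the present question in \cite{Sa}. The point of the proof above is that the monodromy of the projection never has to be computed: the normality of $N$ is enough. The proof also lets the smaller flats $Z$ of Definition \ref{defgood} play a role, and this is what settles $G_{31}$.
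\end{rk}

\subsection{Eigenvalues of prime power order}

In this subsection the order of $\lambda$ is a power of a prime $p$. Then $R=\Z[\lambda]$ is a Dedekind ring with $R/(1-\lambda)=\FF_p$. Modulo $1-\lambda$, a cocycle with values in $R$ becomes a homomorphism $\Pi\to\FF_p$. We record it by its values on the meridians, as a function $\eta:\A\to\FF_p$. Let $W$ be the vector space of all the functions obtained in this way.

\begin{lem}\label{lemW}
One has $\dim W=e(\lambda)+1$. If $\eta\in W$ and $X$ is a flat of codimension $2$, then
\begin{enumerate}
\item $\eta$ is constant on $\A_X$ when $X$ is good;
\item $\sum_{H\in\A_X}\eta(H)=0$ when $\lambda^{d_X}=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Pi$ is finitely presented, the cocycles are the solutions of a finite linear system with coefficients in $R$. So the cocycles with values in $R$ form a finitely generated torsion free, hence projective, $R$-module $E$ of rank $e(\lambda)+1$. A cocycle with values in $(1-\lambda)R$ lies in $(1-\lambda)E$. Thus $W=E/(1-\lambda)E$ has dimension $e(\lambda)+1$.

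If a local group at $X$ fixes $u$, then $c(\gamma)=(1-\lambda)u$ for every meridian $\gamma$ in this group. So (1) follows from Lemma \ref{lemloc} (1). Claim (2) follows from Lemma \ref{lemloc} (2) and \eqref{tau}.
\end{proof}

\begin{cor}\label{corcount}
Let $\nu(H)$ be the number of hyperplanes $K\ne H$ such that $H\cap K$ is bad. Then each $\eta\in W$ takes the value $\eta(H)$ at least $d-\nu(H)$ times. If $\nu(H)<d/2$ for all $H\in\A$, then $e(\lambda)=0$.
\end{cor}

\begin{proof}
The first claim is Lemma \ref{lemW} (1). If each value of $\eta$ is taken more than $d/2$ times, then $\eta$ is constant. So $\dim W\leq1$ in the second case.
\end{proof}

Non-constant elements of $W$ come from pencils. Let $\ell_H=0$ be a linear equation of $H$.

\begin{lem}\label{lempencil}
Let $P_1,\dots,P_r$ be pairwise coprime homogeneous polynomials of the same degree, spanning a vector space of dimension $2$. Assume that $P_1\cdots P_r=\prod_{H\in\A}\ell_H^{a_H}$ up to a constant, that $\lambda^r=1$, and that $\lambda^{a_H}=\lambda$ for all $H$. Let $\A_i$ be the set of hyperplanes on which $P_i$ vanishes.
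\begin{enumerate}
\item If $u_1+\dots+u_r=0$ in $\FF_p$, then the function equal to $u_i$ on each $\A_i$ belongs to $W$.
\item Assume in addition that any two members of the same $\A_i$ are linked by a chain of hyperplanes in which neighbors meet in a flat of multiplicity $2$. Assume also that some flat of codimension $2$ lies on exactly one member of each $\A_i$. Then $e(\lambda)=r-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The map $\phi=(P_1:P_2)$ sends $M$ to $C=\PP^1\setminus\{q_1,\dots,q_r\}$, where $q_i$ corresponds to $P_i=0$. The group $\pi_1(C)$ is generated by loops $\delta_i$ around the points $q_i$, with the single relation $\delta_1\cdots\delta_r=1$. For $H\in\A_i$ one has $\phi_*[\gamma_H]=a_H[\delta_i]$. So $\delta_i\mapsto\lambda$ defines a character of $\pi_1(C)$, whose pull-back is $\rho$.

As $\pi_1(C)$ is free on $\delta_1,\dots,\delta_{r-1}$, there is an $R$-valued cocycle for this character whose values on these generators lift $u_1,\dots,u_{r-1}$. Its reduction is a homomorphism to $\FF_p$, hence sends $\delta_r$ to $u_r$. The pull-back of this cocycle to $\Pi$ reduces to the function with value $a_Hu_i$ at $H\in\A_i$. Finally, $a_H\equiv1 \bmod p$.

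(2) By Lemma \ref{lemW}, every $\eta\in W$ has the form described in (1). Hence $\dim W=r-1$.
\end{proof}

\begin{rk}\label{rkmod}
Lemma \ref{lemW} is a degree one form of the modular bounds of \cite{CO} and \cite[Theorem 11.3]{PS}. The use of pencils to produce eigenvalues is well known, see \cite{FY}, \cite{DP}. The count in Corollary \ref{corcount} comes from \cite{MPP}, as do the upper bounds for $\dim W$ in the infinite families and the argument for $G_{23}$ below. That paper also uses parabolic subgroups of rank $\geq3$ in its computations modulo $p$.
\end{rk}

\section{The reflection arrangements of rank at least $3$}

By \eqref{wang}, we have to find $e(\lambda)$ for each $\lambda\ne1$.

\subsection{The two infinite families}

Intersecting the hyperplanes in pairs shows that the flats of codimension $2$ of $\A(m,m,n)$ and $\A(m,1,n)$ are of three kinds:
\begin{itemize}
\item the flats $x_i=x_j=0$, which occur for $m\geq2$, of multiplicity $m$ in the first family and $m+2$ in the second;
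\item the \emph{triple flats} $x_i=\alpha x_j=\beta x_k$, with $i,j,k$ distinct and $\alpha^m=\beta^m=1$, of multiplicity $3$;
\item flats of multiplicity $2$, cut out by two hyperplanes whose equations have no variable in common.
\end{itemize}
The hyperplane $x_1=x_2$ contains at most one flat of the first kind. By Theorem \ref{thmvan}, $e(\lambda)=0$ whenever all the triple flats are good. This is the case if $\lambda^3\ne1$.

It is also the case, for every $\lambda$, for $\A(m,m,n)$ with $n\geq5$ and for $\A(m,1,n)$ with $n\geq4$. Indeed, cut a triple flat by $x_l=x_{l'}$ in the first family and by $x_l=0$ in the second, where $l,l'\notin\{i,j,k\}$ are distinct. The result is a flat of multiplicity $4$, so condition (c) holds.

For $\A(m,1,3)$, the hyperplane $x_1=0$ contains only codimension $2$ flats of multiplicity $2$ and $m+2$. If $\lambda$ has order $3$ and $m\not\equiv1\bmod3$, they are all good, and again $e(\lambda)=0$.

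It remains to take $\lambda$ of order $3$ and to treat $\A(m,m,3)$, $\A(m,m,4)$, and $\A(m,1,3)$ with $m\equiv1\bmod3$. We write $x,y,z,w$ for the coordinates.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\zeta=\exp(2\pi i/m)$. Let $a_i,b_j,c_k\in\FF_3$ be the values of $\eta\in W$ on the hyperplanes $x=\zeta^iy$, $y=\zeta^jz$, $z=\zeta^kx$, with indices in $\Z/m\Z$. Lemma \ref{lemW} (2), applied to the triple flats, gives
$$a_i+b_j+c_k=0\quad\text{whenever } i+j+k=0.$$
Hence $a_{i+1}+b_j=a_i+b_{j+1}$ for all $i,j$. So all the differences $a_{i+1}-a_i$ and $b_{j+1}-b_j$ are equal to one element $s\in\FF_3$, and $ms=0$. The function $\eta$ is determined by $(a_0,b_0,s)$.

By Lemma \ref{lempencil} (1) for $x^m-y^m$, $y^m-z^m$, $z^m-x^m$, every triple $(a_0,b_0,0)$ occurs. If $3$ does not divide $m$, then $s=0$. Thus $\dim W=2$ and $e(\lambda)=1$.

If $m=3q$, put $\omega=\zeta^q$ and
$$P_l=(x^q-\omega^ly^q)(y^q-\omega^lz^q)(z^q-\omega^lx^q),\qquad l=1,2,3.$$
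The product of these polynomials is $\pm f$. On expanding $P_l$, the two terms in $x^qy^qz^q$ cancel, and $P_l=\omega^lQ+\omega^{2l}Q'$ with $Q,Q'$ independent of $l$. So Lemma \ref{lempencil} (1) applies again. The hyperplanes $x=y$ and $x=\zeta y$ belong to $\A_3$ and $\A_1$ respectively, so we get an element of $W$ with $s\ne0$. Thus $\dim W=3$ and $e(\lambda)=2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
For $\A(m,m,4)$ consider the polynomials
$$(x^m-w^m)(y^m-z^m),\quad (y^m-w^m)(z^m-x^m),\quad (z^m-w^m)(x^m-y^m).$$
Their sum is $0$ and their product is $\pm f$. For $\A(m,1,3)$ with $m\equiv1\bmod3$, take the same polynomials with $w=0$. The exponents $a_H$ are then $1$ or $m$, so $\lambda^{a_H}=\lambda$.

In both cases and for each of the three polynomials, every hyperplane from the first factor meets every hyperplane from the second in a flat of multiplicity $2$. The triple flat $x=y=z$ lies on one member of each $\A_i$. Lemma \ref{lempencil} (2) gives $e(\lambda)=1$.
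\end{proof}

\subsection{The exceptional groups}

We use the following facts on the intersection lattices, see \cite[Chapter 6 and Appendix C]{OT}.

(T1) For the groups below, any given hyperplane meets exactly $\nu_r$ other hyperplanes along flats of multiplicity $r$. In other words, it contains $\nu_r/(r-1)$ flats of codimension $2$ and multiplicity $r$. In each column the numbers $\nu_r$ add up to $d-1$.
$$
\begin{array}{c|ccccccc}
 & G_{23}&G_{24}&G_{27}&G_{28}&G_{29}&G_{30}&G_{31}\\ \hline
d     &15&21&45&24&40&60&60\\ \hline
\nu_2 & 2& 0& 0& 6& 6&15&12\\
\nu_3 & 4& 8&16& 8&24&20&32\\
\nu_4 & 0&12&12& 9& 9& 0& 0\\
\nu_5 & 8& 0&16& 0& 0&24& 0\\
\nu_6 & 0& 0& 0& 0& 0& 0&15
\end{array}
$$

(T2) For $G_{26}$ one has $d=21$, and the flats of codimension $2$ have multiplicity $2$, $4$ or $5$.

(T3) For $G_{31},\dots,G_{37}$, the next table lists all the orbits of flats $X$ of codimension $2$ with $d_X\geq3$. Each such flat contains a flat $Z$ of the type shown. The type of a flat is that of its pointwise stabilizer.
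$$
\begin{array}{c|cc|cc}
 &X&d_X&Z&d_Z\\ \hline
G_{31}&A_2&3&A_1\times A_2&4\\
G_{31}&G(4,2,2)&6&G(4,2,3)&15\\
G_{32}&G_4&4&\Z/3\Z\times G_4&5\\
G_{33},\dots,G_{37}&A_2&3&A_1\times A_2&4
\end{array}
$$

(T4) $\A(G_{25})$ is the Hessian arrangement. In $\PP^2$ it consists of the sides of the four triangles $xyz=0$ and $x^3+y^3+z^3-3\alpha xyz=0$, where $\alpha^3=1$. Its singular points are the $12$ vertices, which are double points, and the $9$ base points of this pencil, each of which lies on one side of each triangle.

\begin{proof}[Proof of Theorem \ref{thm4}]
If there is no bad flat, then $e(\lambda)=0$ by Theorem \ref{thmvan}. This settles $G_{26}$, by (T2) and \eqref{bad}. It also settles $G_{32},\dots,G_{37}$, by (T3) and condition (c).

For $G_{31}$, the flats of type $A_2$ are good by (c). If a flat of multiplicity $6$ is bad, then $\lambda^6=\lambda^{15}=1$ by (a), so $\lambda$ has order $3$. Then $\nu(H)\leq\nu_6=15<30$, and $e(\lambda)=0$ by Corollary \ref{corcount}.

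Consider next the other six groups in (T1), and assume that there is a bad flat, of multiplicity $r\in\{3,4,5\}$. By \eqref{bad}, the order of $\lambda$ divides $r$ and $d$. So it is a prime power, and all the bad flats have the same multiplicity $r$. Hence $\nu(H)\leq\nu_r$, and Corollary \ref{corcount} gives $e(\lambda)=0$ unless $\nu_r\geq d/2$. This inequality holds only for
$$(G,r)=(G_{23},5),\ (G_{24},4),\ (G_{29},3).$$
The last two cases cannot occur, since there $r$ is prime to $d$. In the first case $p=5$, and each value of $\eta\in W$ is taken on at least $7$ of the $15$ hyperplanes. If $\eta$ is not constant, it therefore has exactly two values $u\ne u'$. Two hyperplanes with different values meet in a bad flat. At this flat Lemma \ref{lemW} (2) reads $ju+(5-j)u'=0$ with $0<j<5$, which forces $u=u'$ in $\FF_5$. So $\eta$ is constant, and $e(\lambda)=0$.

Finally, consider $G_{25}$. If $\lambda^4\ne1$, there is no bad flat by (T4). If $\lambda\in\{-1,i,-i\}$, Lemma \ref{lempencil} (2) applies to the four triangles and gives $e(\lambda)=2$. Hence
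$$\Delta(t)=(t-1)^{11}(t+1)^2(t^2+1)^2=(t-1)^9(t^4-1)^2,$$
as claimed.
\end{proof}

\begin{rk}
The computations in \cite{DS} and \cite{BDY} serve to exclude the eigenvalues of order $6$ for $G_{31}$. In our proof they are excluded because $15$ is odd. The two rows of (T3) for $G_{31}$ can be seen in the equations given in \cite{DS}. The arrangement consists of $\A(4,1,4)$ and of $32$ hyperplanes whose four coefficients are fourth roots of unity. The flat $x=y=0$, of multiplicity $6$, contains the point $(0,0,0,1)$, which lies on $3+12=15$ hyperplanes. The flat $x=y=z$ contains the point $(1,1,1,0)$, which lies on only $4$ hyperplanes, because a sum of three fourth roots of unity is never zero.
\end{rk}

\end{document}
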